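# The Butterfly Effect of a Coalition: The Likelihood of Voter Influence under STV with Many Alternatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single transferable vote (STV, or instant runoff) is widely regarded as one of the least manipulable voting rules. It has also been called quasi-chaotic, because reversing one early elimination can change the winner. Existing tight bounds on the likelihood of manipulation fix the number of alternatives, and therefore cannot measure this effect.

We determine the likelihood for every number of alternatives. With $m\ge3$ alternatives and $n$ voters under Impartial Culture, at most $B$ voters can manipulate STV with probability
$$\Theta\left(\min\left\{\frac{Bm^2}{\sqrt n},1\right\}\right),$$
where the constants are absolute. The same holds for the probability that the margin of victory is at most $B$. Thus $n^{1/4}$ alternatives suffice for a single voter to manipulate STV with constant probability. Under every positional scoring rule, this requires $\Omega(n/\log n)$ alternatives.

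The main technical result is a butterfly theorem: reversing one close elimination changes the winner with probability bounded away from zero, however many rounds remain.

## 1 Introduction

STV has two conflicting reputations. The first is resistance to strategic voting. In Chamberlin's simulations it was much harder to manipulate than plurality or Borda [3]. Deciding whether one voter can make a given alternative win is NP-hard [1], and recent work has identified structural reasons for its resilience to coalitions [6, 7]. The second reputation is instability. Dummett called STV *quasi-chaotic* [5], and Miller described a *butterfly effect* [14]. In their examples, which use the multi-seat version, a few ballots change an early elimination and the rest of the count takes a different course.

Examples do not show whether such behavior is typical. The standard test is average-case analysis under *Impartial Culture (IC)*, in which the $n$ votes are independent uniformly random rankings. Xia [19] proved that for every fixed number $m\ge3$ of alternatives, a coalition of size $B$ can manipulate with probability $\Theta(\min\{B/\sqrt n,1\})$ under STV, every integer positional scoring rule, and several Condorcet rules. Any difference between these rules is hidden in the constants. Xia notes that the constants may be exponential in $m$ and leaves their characterization open. The effect described by Dummett also concerns $m$, since it builds up over many rounds. This leads to the following question.

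> **How likely is a small coalition to influence STV when the count has many rounds?**

There are two obstacles. First, the usual methods study the histogram of the profile, which has dimension $m!$. Second, showing that close rounds are frequent is not enough. If we save the loser of a close round, it may simply lose the next round, and then the intervention leaves no trace. One has to show that two strongly dependent counts stay apart until the end.

### 1.1 Our Contributions

**Main result: the likelihood of influence (Theorem 2).** For both coalitional manipulation and margin of victory, the likelihood under STV is $\Theta(\min\{Bm^2/\sqrt n,1\})$. This holds for all $m\ge3$, all $B\ge1$, and all $n$ above an absolute constant. No relation among the three parameters is assumed.

**Technical contribution: the butterfly effect (Theorem 1).** For a constant fraction of the rounds, reversing a close elimination changes the winner with constant conditional probability. The constant does not depend on the number of remaining rounds.

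**Applications.**

- Under every positional scoring rule the likelihood is $O(B\sqrt{m\log m/n})$ (Theorem 3). When $Bm^2\le\sqrt n$, STV is therefore manipulable more often than *every* such rule, by a factor $\Omega(m^{3/2}/\sqrt{\log m})$. For large $m$, this reverses the familiar comparison.
- A polynomial-time algorithm finds a manipulation in a constant fraction of the profiles that admit one (Corollary 1).

## 2 Preliminaries

A profile consists of $n$ rankings of the alternatives $[m]$. All probabilities are under IC. For $a\in U\subseteq[m]$, the *score* of $a$ in $U$ is the number of voters whose favorite in $U$ is $a$. We order $U$ by score and break ties by a fixed priority order. The lowest alternative is the *loser*, the second lowest is the *runner-up*, and the $\rho$-th lowest has *rank* $\rho$.

**STV.** Let $T_m=[m]$, and obtain $T_{k-1}$ by deleting the loser of $T_k$. The member of $T_1$ wins. We call this sequence the *true count*, and the round with $k$ alternatives *level $k$*. Let $q_k(\rho)$ be the score of rank $\rho$ in $T_k$.

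**Coalitional influence.** Let $B\ge1$ be an integer. As in [19], $\mathrm{MoV}(B)$ is the event that changing at most $B$ ballots can change the winner. The event $\mathrm{CM}(B)$ requires in addition that every voter who changes her ballot truly prefers the new winner. Thus $\mathrm{CM}(B)\subseteq\mathrm{MoV}(B)$.

**Conventions.** The letters $c,C$ denote positive absolute constants that may change between occurrences. We write $\nu(t)$ for any bound of the form $C\exp(-t^c)$. Such bounds are preserved by polynomial factors, square roots and tail sums. To prove that a probability is at most $\nu(t)$, we may assume that $t$ is large.

We analyze the last $K$ levels of the count. Sections 3 and 4 make the following assumption, where $\varepsilon_0$ is a small absolute constant.

> **Assumption.** $3\le K\le m$ and $BK^2\le\varepsilon_0\sqrt n$.

We put $u_k=\sqrt n/k$, so that $u_k\ge BK/\varepsilon_0$ for $k\le K$.

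## 3 The Elimination Process

Reveal each ballot only down to its current favorite. The unrevealed parts are independent and uniform, so the scores form a Markov chain. In each step the loser is deleted, and each of its votes goes to an independent uniformly random survivor.

**Intuition.** At level $k$, each alternative has just received about $n/k^2$ votes, with standard deviation about $u_k$. The two lowest scores should then be about $u_k$ apart, so $B$ voters can reverse them with probability about $B/u_k=Bk/\sqrt n$. Summing over $k$ gives $Bm^2/\sqrt n$.

The following five lemmas are proved in Appendix A. A symmetric function of a nonnegative integer vector is *Schur-concave* if it does not decrease when one unit is moved from a coordinate to a strictly smaller one.

**Lemma 1 (Schur-concavity).** *For every $k\le m$, the probability mass function of the level-$k$ scores, listed in uniformly random order, is Schur-concave. Moreover, for $0<\lambda\le\sqrt{n/k}$,*
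$$\Pr\left(q_k(k)-q_k(1)>3\lambda\sqrt{n/k}\right)\le k^2e^{-\lambda^2/2}.$$

A *pattern* is a set of rankings of $T_K$ defined by at most three conditions of the form "the favorite in $U$ belongs to $U'$", where $U'\subseteq U\subseteq T_K$. Its *density* is its share of all rankings. A profile is *balanced* if both of the following hold:

- all scores at every level $k\le K$ are within 1% of $n/k$;
- every pattern of density $p\ge K^{-3}$ is followed by at least $pn/2$ voters.

**Lemma 2 (Balance).** *The profile is unbalanced with probability at most $\exp(-n^{1/4})$. This is at most $(B/u_k)\nu(K)$ for every $k\le K$.*

The next two lemmas describe the lowest scores. Their error bounds do not depend on the total number of alternatives, which is needed to avoid logarithmic losses.

**Lemma 3 (Locality).** *Let $t\le j$ and $j+t\le K-2\sqrt K$. Call an alternative tracked if it has rank at most $t^{10}$ at level $j+t$. With probability at least $1-\nu(t)$, the following hold at every level $l\in[j,j+t]$.*

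1. *Every alternative of rank at most $t^4$ is tracked.*
2. *There is a number $\tau_l$ such that every tracked member of $T_l$ has gained between $\tau_l-u_jt^{0.51}$ and $\tau_l+u_jt^{0.51}$ votes since level $j+t$.*

**Lemma 4 (Many low scores).** *For $\ell\le j\le K/2$,*
$$\Pr\left(q_j(\ell)-q_j(1)>u_j\ell^{2/3}\right)\le\nu(\ell).$$

We need these estimates also on the rare event of a near-tie. Call $a\in T_k$ *critical* if its score is within $2B$ of the lowest score of the other members of $T_k$. Consider the count that deletes $a$ at level $k$ and follows STV elsewhere. Let $\omega(a)$ record its sets and scores at all levels other than $k$, and let $\omega$ be the same record for the true count.

**Lemma 5 (Near-ties).** *For $2\le k\le K-3\sqrt K$ and every set $F$ of records,*
$$\Pr\big(\omega(a)\in F\text{ for some critical }a\in T_k\big)\le\frac{CB}{u_k}\left(\sqrt{\Pr(\omega\in F)}+\nu(k)\right).$$
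*If $K=m$, every level $2\le k\le m$ has a critical alternative with probability at most $CB\sqrt{\log k}/u_k$.*

## 4 The Butterfly Effect

In this section $K$ exceeds a sufficiently large absolute constant.

**Definition 1 (Close levels and the forked count).** Level $k$ is *close* if its runner-up, with $B$ fewer votes, would be below its loser. The *count forked at level $k$* has $S_i=T_i$ for $i\ge k$. It deletes the runner-up at level $k$ and then follows STV on the same ballots. The two counts *merge at level $j$* if $S_j=T_j$ and $S_i\ne T_i$ for all $j<i<k$.

At a close level, both the loser and the runner-up are critical.

**Theorem 1 (Butterfly effect).** *Every level $k\in[K/4,K/2]$ is close with probability at most $CBK/\sqrt n$. For at least $cK$ of these levels,*
$$\Pr(\text{level $k$ is close and }S_1\ne T_1)\ge\frac{cBK}{\sqrt n}.$$

The proof treats the middle, the beginning and the end of the forked count separately. The following three lemmas are proved in Appendix B, and the first is the main step.

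**Lemma 6 (The counts rarely merge in the middle).** *For $k\le K/2$ and $1\le j\le k-2$,*
$$\Pr(\text{level $k$ is close and the counts merge at level }j)\le\frac B{u_k}\,\nu(\min\{j,k-j\}).$$

**Proof sketch.** Let $t=\min\{j,k-j\}$. If the counts merge in a set $A$, then every member of $A$ survives two different sequences of eliminations. By Lemma 4, about $t^{0.6}$ members have low scores. We modify ballots so that $r\approx t^{0.02}$ of them fail in one sequence while all of $A$ still survives the other. The intact count reveals $A$, and the failures reveal which members were chosen. Each merging profile therefore yields many profiles, and each of those arises in few ways.

**Lemma 7 (The beginning).** *Let $t$ be a sufficiently large constant, and let $K$ be large in terms of $t$. If $K/4\le j<K/2-t$, then some $k\in(j+t^{0.1},j+t)$ satisfies*
$$\Pr(\text{level $k$ is close and its runner-up belongs to }T_j)\ge\frac B{t\,u_K}.$$

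**Lemma 8 (The end).** *For every $j\ge1$ and $\delta>0$ there is $\delta'>0$ with the following property, for $K$ large in terms of $j,\delta$ and $k\in[K/4,K/2]$. If*
$$\Pr(\text{level $k$ is close and }S_{j+1}\ne T_{j+1})\ge\delta B/u_K,$$
*then $\Pr(\text{level $k$ is close and }S_j\ne T_j)\ge\delta'B/u_K$.*

**Proof of Theorem 1.** The upper bound follows from Lemma 5. For the lower bound, take $j$ and $k$ as in Lemma 7. If the runner-up belongs to $T_j$, the counts do not merge at any level $i\ge j$. By Lemma 6, the probability that level $k$ is close and they merge at a level in $[t,j)$ is at most
$$\frac B{u_k}\sum_{i=t}^{j-1}\nu(\min\{i,k-i\})\le\frac B{u_K}\nu(t).$$
Fix $t$ so large that the last $\nu(t)$ is at most $1/(2t)$. Then
$$\Pr(\text{level $k$ is close and }S_t\ne T_t)\ge B/(2tu_K).$$
Applying Lemma 8 a total of $t-1$ times gives the required inequality for $k$. Disjoint intervals $(j,j+t)$ supply at least $K/(5t)$ such levels. ∎

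## 5 Applications: The Likelihood of Coalitional Influence

**The first application** is our main result.

**Theorem 2 (Coalitional influence under STV).** *There are absolute constants $c,C,n_0>0$ such that for all $n\ge n_0$, $m\ge3$ and $B\ge1$, STV satisfies*
$$c\min\left\{\frac{Bm^2}{\sqrt n},1\right\}\le\Pr(\mathrm{CM}(B))\le\Pr(\mathrm{MoV}(B))\le C\min\left\{\frac{Bm^2}{\sqrt n},1\right\}.$$

**Proof sketch.** The upper bound sums Lemma 5 over the levels. For the lower bound, we take a level supplied by Theorem 1 and find $B$ voters who prefer the forked winner and can produce the forked count. Lemma 5 shows that the contributions of different levels overlap little. Full proofs for this section are in Appendix C.

The lower bound also holds in the semi-random model of [19] whenever the adversary may choose the uniform distribution.

**The second application** is algorithmic.

**Corollary 1.** *There is a polynomial-time algorithm that, for all $n\ge n_0$, $m\ge3$ and $B\ge1$, finds a manipulation of STV by at most $B$ voters with probability at least $c$, conditional on one existing.*

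**The third application** is a comparison with positional scoring rules. Such a rule awards $s_i$ points for position $i$, where $s_1\ge\dots\ge s_m$ and $s_1>s_m$, and elects an alternative with the most points.

**Theorem 3 (Positional scoring rules).** *For all $n\ge1$, $m\ge3$ and $B\ge1$, every positional scoring rule with priority tie-breaking satisfies*
$$\Pr(\mathrm{MoV}(B))\le CB\sqrt{\frac{m\log m}{n}}.$$

For example, let $n^{1/4}\le m=o(n/\log n)$. A single voter can then manipulate STV with constant probability. Under any positional scoring rule, the probability that a single voter can even change the winner tends to zero.

## 6 Related Work and Discussions

| Rule | Alternatives | Likelihood of $\mathrm{CM}(B)$ under IC |
|---|---|---|
| Generalized scoring rules [15, 20] | fixed | transition at $B=\Theta(\sqrt n)$ |
| STV and other common rules [19] | fixed | $\Theta(\min\{B/\sqrt n,1\})$ |
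| STV [7] | fixed | exact limit for $B=n$ |
| Rules far from strategyproof [16] | any | $\Omega(n^{-67}m^{-166})$ for $B=1$ |
| **STV (Theorem 2)** | **any** | $\Theta(\min\{Bm^2/\sqrt n,1\})$ |

**Likelihood for fixed $m$.** The closest work is Xia's [19], whose definitions we follow. We use its Corollary 1 for the lower bound when $m$ is below an absolute constant. Its semi-random model is more general than IC, and our upper bound does not cover that model.

**Resilience of STV.** Durand [6] and Durand, de Panafieu and Perarnau [7] explain when STV resists coalitions of unlimited size. Carrasco et al. [2] compare it favorably with other rules, focusing on the rounds with three and four alternatives. Karabekyan and Karpov [11] construct rules that improve on it for each fixed $m$. These findings are compatible with ours, which concern small coalitions and large $m$.

**Many alternatives.** Coleman and Teague [4] observed experimentally that small coalitions can change the elimination order. Walsh [18] found that manipulation of random STV elections is usually easy to decide. Quas [17] studied monotonicity failures with many alternatives in a different random model. We are not aware of an earlier tight bound for STV with growing $m$, or of a proof that the butterfly effect occurs with constant probability.

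**Technical novelty.** Schur-concavity is a classical tool [12]. Double counting local modifications is the *switching method* of combinatorial enumeration; see, for example, [13]. The proof of Theorem 3 is a variant of Erdős's antichain argument for the Littlewood–Offord problem [8]. The main new step is the switching in Lemma 6, which destroys one count and uses the other to recover the modification. It avoids following the difference between the two counts from round to round.

## 7 Summary and Future Work

We determined the likelihood of coalitional influence under STV, up to absolute constants, in all three parameters. The quadratic dependence on $m$ arises because close rounds are frequent and their reversal often affects the winner. Our constants are not optimized and give no numerical prediction for a particular election.

Three directions remain. **Stronger theorems:** our lower bound saturates at a positive constant. We do not prove that $\Pr(\mathrm{MoV}(B))\to1$ as $Bm^2/\sqrt n\to\infty$. **More general models:** which non-uniform distributions produce the butterfly effect? **Other rules:** it would be interesting to treat multi-seat STV and the elimination rules of Coombs and Baldwin.

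## References

1. J. J. Bartholdi III and J. B. Orlin. Single transferable vote resists strategic voting. *Social Choice and Welfare* 8, 1991.
2. D. Carrasco, A. McLennan, S. Takayama and T. Yeo. The strategy of single transferable vote. Working paper, 2025.
3. J. R. Chamberlin. An investigation into the relative manipulability of four voting systems. *Behavioral Science* 30, 1985.
4. T. Coleman and V. Teague. On the complexity of manipulating elections. *CATS*, 2007.
5. M. Dummett. *Principles of Electoral Reform*. Oxford University Press, 1997.
6. F. Durand. Why instant-runoff voting is so resilient to coalitional manipulation: phase transitions in the perturbed culture. arXiv:2510.14450, 2025.
7. F. Durand, É. de Panafieu and G. Perarnau. Super Condorcet winners and limit coalitional manipulability of IRV. arXiv:2605.23742, 2026.
8. P. Erdős. On a lemma of Littlewood and Offord. *Bulletin of the AMS* 51, 1945.
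9. T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society* 56, 1960.
10. W. Hoeffding. Probability inequalities for sums of bounded random variables. *JASA* 58, 1963.
11. D. Karabekyan and A. Karpov. Is instant-runoff voting optimal against coalitional manipulation? arXiv:2612.50400, 2026.
12. A. W. Marshall, I. Olkin and B. C. Arnold. *Inequalities: Theory of Majorization and Its Applications*. Springer, 2011.
13. B. D. McKay and N. C. Wormald. Uniform generation of random regular graphs of moderate degree. *Journal of Algorithms* 11, 1990.
14. N. R. Miller. The butterfly effect under STV. *Electoral Studies* 26, 2007.
15. E. Mossel, A. D. Procaccia and M. Z. Rácz. A smooth transition from powerlessness to absolute power. *JAIR* 48, 2013.
16. E. Mossel and M. Z. Rácz. A quantitative Gibbard–Satterthwaite theorem without neutrality. *Combinatorica* 35, 2015.
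17. A. Quas. Anomalous outcomes in preferential voting. *Stochastics and Dynamics* 4, 2004.
18. T. Walsh. An empirical study of the manipulability of single transferable voting. *ECAI*, 2010.
19. L. Xia. The impact of a coalition: assessing the likelihood of voter influence in large elections. *EC*, 2023. arXiv:2202.06411.
20. L. Xia and V. Conitzer. Generalized scoring rules and the frequency of coalitional manipulability. *EC*, 2008.

## A Materials for Section 3

### A.1 Proof of Lemma 1

We show by downward induction on $k$ that the mass function has the form $f(y)/\prod_a y_a!$, with $f\ge0$ Schur-concave. At level $m$, the function $f$ is constant.

The multiset of scores evolves independently of tie-breaking, so we may delete a uniformly random minimum coordinate. The probability of deleting the value $L$ and leaving the vector $y$ is
$$\frac{k\,f(y,L)}{L!\prod_a y_a!}\cdot\frac{\mathbf 1\{\min y\ge L\}}{1+|\{a:y_a=L\}|}.$$
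The second factor is Schur-concave, so this has the required form for each $L$.

Adding one uniformly random vote replaces the current function $f(y)$ by a constant multiple of $\sum_a y_af(y-e_a)$. To see that Schur-concavity is preserved, move a unit from $y_1$ to $y_2\le y_1-2$. The terms with $a\ge3$ do not decrease. Suppressing the other coordinates, put
$$\alpha=f(y_1,y_2-1),\qquad\beta=f(y_1-1,y_2),\qquad\gamma=f(y_1-2,y_2+1),$$
with $\alpha=0$ if $y_2=0$. Then $\alpha\le\beta\le\gamma$, so
$$y_1\beta+y_2\alpha\le(y_1-1)\gamma+(y_2+1)\beta.$$
Adding $L$ votes and summing over $L$ completes the induction. Since $1/\prod_a y_a!$ is Schur-concave, so is the mass function.

Now let $Y$ be the randomly ordered score vector, and condition on $Y_3,\dots,Y_k$. The law of $Y_1$ is a fair binomial law reweighted by a nonincreasing function of $|Y_1-Y_2|$. Such reweighting does not increase the tails of $|Y_1-Y_2|$, so
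$$\Pr\left(|Y_1-Y_2|>\lambda\sqrt{Y_1+Y_2}\right)\le2e^{-\lambda^2/2}.$$
If this happens for no pair, then $\Delta=q_k(k)-q_k(1)$ satisfies $\Delta^2\le\lambda^2(2n/k+\Delta)$. Hence $\Delta\le3\lambda\sqrt{n/k}$. A union bound finishes the proof. ∎

### A.2 Proof of Lemma 2

By Lemma 1 with $\lambda=\sqrt{n/k}/300$, the condition on scores fails with probability at most $K^3e^{-cn/K}$.

Reveal the count down to level $K$. The voters' rankings of $T_K$ are then independent and uniform subject to their favorites. If the level-$K$ scores are within 1% of $n/K$, a pattern of density $p$ has expected count at least $0.99pn$. There are at most $27^K$ patterns, so Chernoff's bound gives a further failure probability of at most $27^Ke^{-cn/K^3}$.

Since $K\le\varepsilon_0^{1/2}n^{1/4}$, the total is at most $\exp(-n^{1/4})$ for small $\varepsilon_0$. The last assertion follows from $B/u_k\ge n^{-1/2}$. ∎

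### A.3 Proof of Lemma 3

Let $t\le j$, $i=j+t\le K$ and $u=u_j$. Let $x_a$ be the scores at level $i$, and take independent unit-rate Poisson processes $N_a$ for $a\in T_i$.

Put $\tau_i=0$. After deleting the loser of level $l+1$, let $\tau_l\ge\tau_{l+1}$ be the first time at which the numbers $x_a+N_a(\tau)$, $a\in T_l$, sum to $n$. Using these numbers as the level-$l$ scores reproduces the Markov chain. Define
$$z_a(\tau)=x_a+N_a(\tau)-\tau,$$
also after $a$ is deleted. We use Bernstein's maximal inequality
$$\Pr\Big(\sup_{\tau\le v}|N_a(\tau)-\tau|>\lambda\sqrt v\Big)\le2e^{-\lambda^2/4}\qquad(\lambda\le\sqrt v).\tag{1}$$
Call level $l$ *$M$-crowded* if $M^2\le l$ and $q_l(M^2)-q_l(M)\le u_lM^{1/4}$.

**Step 1: Locality in the absence of crowding.** Given the number $L$ of transferred votes, $\tau_l-\tau_{l+1}$ is a sum of $L$ independent exponentials of rate $l$. By Lemma 2 and Chernoff's bound, except with probability $\nu(t)$,
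$$tu^2/8\le\tau_j\le2tu^2.\tag{2}$$
Let $\rho(a)$ be the rank of $a$ at level $i$. Summing (1) over the ranks shows that, except with probability $\nu(t)$,
$$|z_a(\tau)-x_a|\le u\sqrt t\,\max\{\rho(a),t^{10}\}^{0.001}\quad\text{for all $a$ and all }\tau\le2tu^2.\tag{3}$$
For tracked $a$, the right side is $ut^{0.51}$. This gives conclusion 2.

Suppose also that level $i$ is not $M$-crowded for any $M\ge t^5$. Take an alternative of rank $\rho>t^{10}$. Using $M=\lfloor\sqrt\rho\rfloor$, it starts at least $u\rho^{1/8}/4$ above each of the $t^5$ lowest alternatives. By (3), these differences change by at most $2u\rho^{0.051}$, so it stays above all of them. At least $t^5-t\ge t^4$ of them survive to level $j$. This gives conclusion 1.

**Step 2: Crowding is rare.** Let $\phi(M)$ be the largest probability that level $j$ is $M$-crowded, over
$$M^2\le j\le K-2\sqrt K+M,$$
and put $\phi(M)=0$ if there is no such $j$. This range forces $M<\sqrt K$, and hence $j+M\le K$. Apply Step 1 with $t=M$. Its conclusions, together with (2) and (3), fail with probability at most $\nu(M)+\sum_{M'\ge M^5}\phi(M')$.

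Put $R=uM^{1/4}$, and round $\tau_j$ down to a multiple $\tau$ of $u^2$. Apply (1) to every tracked alternative and every interval between consecutive multiples of $u^2$. Except with probability $\nu(M)$, the rounding changes each tracked $z_a$ by at most $R$.

Suppose that all these properties hold and that level $j$ is $M$-crowded. Put $y=q_j(M)-\tau_j$. Counting deleted alternatives as well, at most $2M$ tracked alternatives have $z_a(\tau_j)<y$, and at least $M^2$ have $z_a(\tau_j)\le y+R$. Let $y'$ be the multiple of $R$ in $(y-2R,y-R]$. Then:

- at most $2M$ tracked alternatives have $z_a(\tau)<y'$;
- at least $M^2$ tracked alternatives have $z_a(\tau)\le y'+4R$ and $|z_a(\tau)-x_a|\le uM^{0.51}$.

Here $Mu^2/16\le\tau\le2Mu^2$, and $y'$ is within $2uM^{0.51}$ of some tracked $x_a$. Given the $x_a$, there are therefore at most $M^{12}$ possible pairs $(\tau,y')$.

Fix one pair. The two numbers above are then sums of independent indicators. Let $\mu_0$ and $\mu_1$ be their respective means. Since
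$$\frac{\Pr(N_a(\tau)=v-1)}{\Pr(N_a(\tau)=v)}=\frac v\tau,$$
lowering a value within $uM^{0.51}$ of $\tau$ by $\lceil5R\rceil$ multiplies its probability by at least $1-CM^{-0.24}\ge1/2$. Hence $\mu_1\le2\mu_0$.

If $\mu_0\ge4M$, the first property has probability at most $e^{-M/2}$. Otherwise $\mu_1\le8M$, and the second has probability at most $e^{-M}$. We conclude that
$$\phi(M)\le\sum_{M'\ge M^5}\phi(M')+Ce^{-M^c}.$$
Downward induction gives $\phi(M)\le2Ce^{-M^c}$ for all $M$ above an absolute constant. Substituting this into Step 1 proves the lemma. ∎

### A.4 Proof of Lemma 4

Let $\phi(\ell)$ now denote the largest failure probability over the wider range $\ell\le j\le\min\{K,K/2+2\ell\}$, with $\phi(\ell)=0$ for $\ell>K$. Put $u=u_j$. If $\ell\ge j^{0.77}$, Lemma 1 with $\lambda=j^{0.01}$ gives failure probability at most $\nu(\ell)$.

Otherwise put
$$t=\lceil\ell^{5/4}\rceil,\qquad i=j+t,\qquad R=\lceil u\ell^{0.65}\rceil,\qquad J=\lceil\ell^{0.19}\rceil.$$
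Then $t\le j^{0.97}$ and $i\le K/2+2t\le K-2\sqrt K$. Except with probability $\phi(t)$, we have $q_i(t)-q_i(1)\le JR$.

**Step 1: No large gap follows rank $t$.** Suppose that this inequality holds but $q_i(t+\ell)-q_i(t)>2R$. Then for some integer $g\in[0,J]$, the number $y=q_i(1)+gR$ has the following property: at least $t$ scores are at most $y$, and fewer than $t+\ell$ are at most $y+R$. Fix $g$, and list the scores in random order.

Choose $\ell$ distinct receivers among the coordinates that are at most $y$, avoiding one minimum coordinate. Choose $\ell$ distinct donors among those above $y+R$. There are at least $(t/2)^\ell(i/2)^\ell$ ordered choices. Transfer from each donor to its receiver the multiple of $R$ that puts the receiver in $(y,y+R]$.

Each transfer is at most the difference of the two coordinates. By Lemma 1, the new vector is at least as probable as the old one. Its minimum is unchanged, so it determines $y$, and it has at most $3\ell$ coordinates in $(y,y+R]$. It therefore arises in at most $(3\ell\, i\,(J+1))^\ell$ ways, by choosing the receivers, donors and amounts. Summing over $g$, the event has probability at most
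$$(J+1)\left(\frac{12\ell(J+1)}t\right)^\ell\le\nu(\ell).$$

**Step 2: From level $i$ to level $j$.** Suppose that $q_i(t+\ell)-q_i(t)\le2R$ and that the conclusions of Lemma 3 hold. Put $\Delta=ut^{0.51}$.

Among the $t+1$ losers at levels $i,\dots,j$, one had score at least $q_i(t)$ at level $i$. When it was deleted, the loser of level $j$ was not below it. Both are tracked, so $q_j(1)-\tau_j\ge q_i(t)-3\Delta$.

At least $\ell$ of the $t+\ell$ lowest alternatives at level $i$ survive to level $j$, so $q_j(\ell)-\tau_j\le q_i(t+\ell)+\Delta$. Hence
$$q_j(\ell)-q_j(1)\le2R+4\Delta\le u\ell^{2/3}.$$
Thus $\phi(\ell)\le\phi(\lceil\ell^{5/4}\rceil)+\nu(\ell)$. Iterating proves the lemma. ∎

### A.5 Proof of Lemma 5

Condition on the count through level $k+1$. Let $x_a$ be the scores at that level and $L$ the score of its loser. By Lemma 2, we may assume that $L$ is within 1% of $n/(k+1)$. If $k=m$, take $x_a=0$ and $L=n$ instead.

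Fix $a\in T_k$. It receives $Y\sim\mathrm{Bin}(L,1/k)$ votes, with mean $\mu$ and standard deviation $\sigma\ge cu_k$. Put $Z_a=|Y-\mu|/\sigma$.

**Step 1: The record is independent of $Y$.** Take an independent sequence of uniform elements of $T_k\setminus\{a\}$. Use its first $L-Y$ terms for the other transferred votes. When $a$ is deleted, use the next $x_a+Y$ terms for its votes. In total, $L+x_a$ terms are used, whatever the value of $Y$.

We may therefore fix the sequence and all later transfers. This fixes $\omega(a)$ and leaves the law of $Y$ unchanged. The lead of $a$ over the lowest other score grows by at least one whenever $Y$ grows by one. Hence $a$ is the loser exactly when $Y\le y^*$, for some integer $y^*\in[-1,L]$. Moreover, $a$ is critical for at most $4B+1$ values of $Y$, all at most $y^*+2B+1$.

**Step 2: A binomial estimate.** For every integer $y$,
$$\Pr(Y=y)\le\frac C\sigma\Big(\mathbb E\big[(1+Z_a)\mathbf 1\{Y\le y-2B-1\}\big]+e^{-ck}\Big).\tag{4}$$
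Put $z=|y-\mu|/\sigma$. If $z>k$, unimodality and Chernoff's bound give $\Pr(Y=y)\le Ce^{-ck}/\sigma$.

If $z\le k$, consecutive binomial probabilities within $2\sigma$ of $y$ have ratio $1+O((1+z)/\sigma)$. Also $B(1+z)/\sigma=O(\varepsilon_0)$. So every integer in
$$\left[y-2B-1-\frac\sigma{1+z},\ y-2B-1\right]$$
has probability at least $c\Pr(Y=y)$. There are at least $\sigma/(1+z)$ such integers, and each has $1+Z_a\ge(1+z)/3$. This proves (4).

Sum (4) over the critical values and over $a$, and remove the conditioning. Let $Z$ be $Z_a$ for the true loser, with $Z=0$ if $L$ is outside the assumed range. The probability in the lemma is at most
$$\frac{CB}{u_k}\Big(\mathbb E\big[(1+Z)\mathbf 1\{\omega\in F\}\big]+\nu(k)\Big).$$

**Step 3: The second moment of $Z$.** Given the earlier levels, $\Pr(Z_a>t)\le2\exp(-c\min\{t^2,t\sigma\})$. A union bound gives $\mathbb EZ^2\le C\log k$, which proves the last assertion of the lemma.

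Now let $k\le K-3\sqrt K$. For an integer $1\le t\le\sqrt k$, Lemma 3 places the loser, except with probability $\nu(t)$, in a set of at most $t^{10}$ alternatives determined at level $k+t$. For $t>\sqrt k$, there are fewer than $t^2$ alternatives altogether. In both cases a union bound gives $\Pr(Z>t)\le\nu(t)$. Hence $\mathbb EZ^2\le C$, and Cauchy–Schwarz completes the proof. ∎

## B Materials for Section 4

### B.1 Labels and Moves

Fix a set $A$ of $j\ge2$ alternatives. A voter's *label* is her favorite in $A$. Her *prefix* is the part of her ranking above her label. Given all prefixes, the labels are independent and uniform in $A$.

For $U\supseteq A$, let $V(U)$ be the set of voters whose prefixes avoid $U$. This set grows as $U$ shrinks. For a set $D$ of voters, let $n_a(D)$ be the number with label $a$. The score of $a\in A$ in $U$ is $n_a(V(U))$. The scores of the members of $U\setminus A$ depend only on the prefixes.

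The *protected* true and forked counts are defined as before, except that the alternative to be deleted is chosen among those outside $A$. These counts depend only on the prefixes.

The *slack* of $a\in A$ in $U$ is the largest integer $s$ such that $a$, with $s$ fewer votes, would be above the lowest member of $U\setminus A$. Starting from $U$, STV reaches $A$ exactly when all slacks along the protected count from $U$ are nonnegative.

Fix a *partner* $a'\in A$. The *move* $(a,D)$ picks a uniformly random voter in $D$ with label $a$ and relabels her $a'$. Its *cost* is $(n_{a'}(D)+1)/n_a(D)$, computed before the move.

**Claim 1.** *Fix a sequence of moves and a final labeling $g'$. Sum, over all initial labelings, the probability of reaching $g'$ with product of costs at most $2$. This sum is at most $2$.*

*Proof.* Starting from $g'$, undo the moves in reverse order, each time relabeling as $a$ a uniformly random voter in $D$ with label $a'$. The probability of a forward path equals its product of costs times the probability of the reversed path. The latter probabilities sum to at most one. ∎

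### B.2 Proof of Lemma 6

Let $E$ be the event in the lemma, and let $t=\min\{j,k-j\}$. By Lemma 5, we may assume that $t$ is large. Put $u=u_j\ge t$, $\kappa=\min\{k,4j\}$, and
$$\ell=\lceil t^{0.6}\rceil,\qquad R=\lceil2ut^{0.4}\rceil,\qquad h=\lfloor ut^{-0.05}\rfloor,\qquad r=\lceil t^{0.02}\rceil.$$
The *window* consists of the levels $j<i<j+t$. If $k\le2j$, let $G$ be the set of alternatives of rank at most $t^{10}$ at level $k+1$. Otherwise let $G=T_\kappa$. In both cases $|G|\le t^{10}$.

On $E$, put $A=S_j=T_j$. Both counts agree with their protected versions down to level $j$. Define
$$W=V(T_{j+1})\setminus\big(V(T_{j+t})\cup V(S_{j+t})\big),$$
and, for $i$ in the window,
$$D_i^T=V(T_i)\setminus\big(V(S_i)\cup V(T_\kappa)\big),\qquad D_i^S=V(S_i)\setminus\big(V(T_i)\cup V(S_\kappa)\big).$$
There are at most $2t$ such sets, and all are disjoint from $V(T_\kappa)\cup V(S_\kappa)$.

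Call an outcome in $E$ *good* if it has the following properties.

- **(G1)** At least $\ell$ members of $G\cap A$ have slack at most $R$ in $T_{j+1}$. We call them *low*.
- **(G2)** Every $a\in A$ has $n_a(W)\ge ctu^2$, and $n_a(D_i^T),n_a(D_i^S)\ge cu^2$ throughout the window.
- **(G3)** For all $a,b\in G\cap A$ and each set $D$ among $W,D_i^T,D_i^S$, we have $|n_a(D)-n_b(D)|\le r\sqrt{n_a(D)+n_b(D)}$.

**Step 1: Outcomes in $E$ that are not good have probability at most $(B/u_k)\nu(t)$.**

*Property (G1).* By Lemmas 3 and 4, except with probability $\nu(t)$, the $\ell+1$ lowest members of $T_{j+1}$ belong to $G$ and have scores within $R$ of the minimum. This property does not involve the scores at level $k$. Lemma 5 therefore gives the required bound.

*Property (G2).* Let $X$ and $X'$ be disjoint from $U$, and let $a\in U$. Consider the rankings whose favorite in $U$ is $a$, and in which each of $X$ and $X'$ has a member above all of $U$. Their density is at least
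$$\frac1{|U|}\cdot\frac{|X|}{|X|+|U|}\cdot\frac{|X'|}{|X'|+|U|}.\tag{5}$$
This follows from symmetry within $U$ and Harris's inequality [9], applied to independent utilities. If $X\subseteq X'$, the last factor can be omitted.

For $W$, take $U=T_{j+1}$, $X=T_{j+t}\setminus U$ and $X'=S_{j+t}\setminus U$. Either $j+t=k$ and $X=X'$, or $t=j$ and $|X|,|X'|\ge j-1$. The density is at least $ct/j^2$ in both cases.

For $D_i^T$, take $U=T_i$, $X=S_i\setminus U$ and $X'=T_\kappa\setminus U$. The set $X$ is nonempty because the counts have not yet merged. Either $\kappa=k$ and $X\subseteq X'$, or $|X'|\ge2j$. The density is at least $c/j^2$ in both cases. The set $D_i^S$ is symmetric.

Each of these numbers $n_a(\cdot)$ counts a pattern. So (G2) holds on every balanced profile in $E$.

*Property (G3).* Fix $a\ne b$, and condition on all ballots up to exchanging $a$ and $b$. The voters' relative orders of $a$ and $b$ are independent fair coins. The conditioning determines the two counts with $\{a,b\}$ protected. Let $Q$ be the set of voters whose favorite at level $\kappa$ of either of these counts is $a$ or $b$.

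Let $H_{ab}$ be the event that level $k$ is close and $a,b\in G\cap T_\kappa\cap S_\kappa$. It is decided by scores at levels at least $\kappa$, so it depends only on the coins of $Q$.

On $E\cap\{a,b\in A\}$, the actual counts equal these protected counts down to level $j$. For each set $D$ in (G3), the voters in $D$ with label $a$ or $b$ then form a set that is determined by the conditioning and is disjoint from $Q$. Their labels are their coins. By Hoeffding's inequality, the probability that $E$ holds and this pair violates (G3) is at most $4te^{-r^2/2}\Pr(H_{ab})$. Finally,
$$\sum_{a,b}\Pr(H_{ab})\le t^{20}\Pr(\text{level $k$ is close})\le Ct^{20}B/u_k.$$

**Step 2: Making one alternative fail in exactly one count.** Fix $A$, all prefixes, and the labels in $V(T_\kappa)\cup V(S_\kappa)$, consistently with some good outcome. Until the last paragraph of the proof, $T_i$ and $S_i$ denote the protected counts.

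The fixed data determine these counts, the voter sets above, the set $G$, and all scores at levels at least $k$. The remaining labels are uniform. Let the partner $a'$ be the first member of $G\cap A$ in the priority order.

Given a good labeling and a low alternative $a\ne a'$, perform the following procedure.

1. While all slacks of $a$ in the window, in both counts, are at least $h$, perform a block of $h$ moves $(a,W)$.
2. Abort if, for some $D$ among the $D_i^T,D_i^S$, more than $2Rn_a(D)/n_a(W)+u$ of the relabeled voters lie in $D$. Here $n_a$ refers to the initial labeling.
3. Let $i$ be the smallest level in the window at which a slack of $a$ is below $h$. If its slack in $T_i$ is below $h$, perform $h$ moves $(a,D_i^T)$ and call the result *type $T$*. Otherwise perform $h$ moves $(a,D_i^S)$ and call it *type $S$*.

Each move in stage 1 lowers the slack in $T_{j+1}$ by one, so that stage makes at most $R$ moves. It leaves all slacks nonnegative, and it does not affect levels at least $j+t$. By Chernoff's bound for sampling without replacement [10], stage 2 aborts with probability at most $2te^{-u}\le1/2$.

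Consider a result of type $T$. The slack of $a$ in $T_i$ is now negative. At smaller levels, both of its slacks were at least $h$ before stage 3, so they remain nonnegative. Stage 3 does not affect $S_l$ for $l\ge i$, because $D_i^T$ avoids $V(S_i)$.

Thus $a$ has no negative slack in the forked count, and $i$ is the smallest level at which it has negative slack in the true count. Type $S$ is symmetric. No slack of another alternative decreases.

**Step 3: Making $r$ alternatives fail.** Choose $r$ low alternatives other than $a'$, and run their procedures in priority order. Each procedure depends only on the voters with its own label, so the results are independent. Call the execution *successful* if none aborts and all have the same type.

For each low alternative, one of the two types has probability at least $1/4$. At least $\ell/3$ of them share such a type. The success probabilities, summed over all choices of $r$ alternatives, are therefore at least
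$$\binom{\lceil\ell/3\rceil}r4^{-r}\ge\left(\frac\ell{12r}\right)^r.\tag{6}$$

We next bound the costs. At most $2rR$ voters are relabeled in total. By (G2) and (G3), every move on $W$ therefore has cost $1+O(r/(u\sqrt t))$.

For $D=D_i^T$ or $D_i^S$, let $v\ge cu^2$ be the initial value of $n_{a'}(D)$. By (G3), the chosen alternatives start with $n_a(D)=v(1+O(r/u))$. A procedure that does not abort relabels $O(v/u)$ voters of $D$. Hence all these numbers, including $n_{a'}(D)$, remain $v(1+O(r/u))$. In particular, stage 3 is always possible, and each of its moves has cost $1+O(r/u)$.

The product of the costs in a successful execution is thus at most
$$\exp\left(O\left(\frac{r^2R}{u\sqrt t}+\frac{r^2h}u\right)\right)=\exp\left(O(t^{-0.01})\right)\le2.$$

**Step 4: Double counting.** The output of a successful execution determines the chosen alternatives, since they are exactly those with a negative slack. It also determines their type and the levels used in stage 3. The sequence of moves is therefore determined by the numbers of blocks in stage 1, for which there are at most $(R/h+1)^r$ choices. Claim 1 and (6) give
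$$\left(\frac\ell{12r}\right)^r\#\{\text{good labelings}\}\le2\left(\frac Rh+1\right)^r\#\{\text{outputs}\}.$$

In every output, level $k$ is still close, and one of the two actual counts reaches $A$ at level $j$. A profile has this property for at most two sets $A$. Averaging over the fixed data and summing over $A$ gives
$$\Pr(\text{good})\le4\left(\frac{12r(R/h+1)}\ell\right)^r\Pr(\text{level $k$ is close})\le\left(Ct^{-0.13}\right)^r\frac{CB}{u_k}.$$
Together with Step 1, this proves the lemma. ∎

### B.3 Proof of Lemma 7

Use $u,\ell,R,r$ and the window from B.2, with the given constant $t$, and consider only the true count. Put $A=T_j$ and $W=V(T_{j+1})\setminus V(T_{j+t})$. Let $G$ be the set of alternatives of rank at most $t^{10}$ at level $j+t+1$.

Call an outcome good if no level in the window is close, (G1) holds, and (G2) and (G3) hold for $W$. The first condition fails with probability at most $CtB/u\le Ct/K$, by Lemma 5. Properties (G1) and (G2) fail with probability at most $\nu(t)$, by Lemmas 2–4 and (5). The coin argument for (G3) applies with $\kappa=j+t$ and $H_{ab}=\{a,b\in G\cap T_\kappa\}$, and gives the same bound. Hence $\Pr(\text{good})\ge1/2$.

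Fix $A$, the prefixes, and the labels in $V(T_{j+t})$. Choose the partner $a'$ as before. In a good labeling, all slacks in the window are at least $B$. For a low alternative $a\ne a'$, perform blocks of $B$ moves $(a,W)$ until one of its slacks in the window is below $B$. This takes at most $R$ moves, and the product of their costs is at most $2$, as in Step 3 above.

All slacks remain nonnegative, so the true count still reaches $A$. At some level in the window, $a$ is now the runner-up and the level is close. The output identifies $a$ as the only member of $A$ with a slack below $B$ in the window. There are at most $R/B+1$ choices for the number of blocks. By Claim 1,
$$\Pr(\text{some level in the window is close, with runner-up in }T_j)\ge\frac{\ell-1}{4(R/B+1)}\ge ct^{0.2}\frac Bu.$$
By Lemma 5, levels at most $j+t^{0.1}$ contribute at most $Ct^{0.1}B/u$. Since $u\le4u_K$, the other levels contribute at least $B/u_K$ when $t$ is large. There are fewer than $t$ of them, so one satisfies the lemma. ∎

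### B.4 Proof of Lemma 8

Reveal each ballot down to the lower of its favorites in $T_{j+2}$ and $S_{j+1}$. This determines whether level $k$ is close, as well as $T_{j+1}$, $S_{j+1}$ and $S_j$. Every profile with these initial segments leads to the same revelation, so the unrevealed parts are independent and uniform.

Call a voter *fresh* if her revealed segment contains no member of $T_{j+1}$. The score vector in $T_{j+1}$ is a known vector $y$ plus a uniform multinomial vector contributed by the fresh voters.

Suppose that $S_{j+1}\ne T_{j+1}$. Choose $d\in S_{j+1}\setminus T_{j+1}$, and let $e$ be the loser of $T_{j+2}$. Every voter who ranks both $d$ and $e$ above all of $T_{j+1}$ is fresh. This pattern has density at least $(j+2)^{-2}$. So a balanced profile has at least $n/(2(j+2)^2)$ fresh voters.

By Lemmas 1 and 5, there is $H=H(j,\delta)$ such that, for large $K$,
$$\Pr\big(\text{level $k$ is close and }q_{j+1}(j+1)-q_{j+1}(1)>H\sqrt n\big)\le\frac{\delta B}{8u_K}.$$
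If $\max y-\min y>H\sqrt n$, then by symmetry the final scores have range above $H\sqrt n$ with conditional probability at least $1/2$. Together with Lemma 2, this shows that with probability at least $\delta B/(2u_K)$ the revealed information has all of the following properties:

- level $k$ is close;
- there are at least $n/(2(j+2)^2)$ fresh voters;
- $\max y-\min y\le H\sqrt n$.

Under these conditions, the central limit theorem in the fixed dimension $j$ shows that each member of $T_{j+1}$ is the loser with conditional probability at least some $\eta(j,H)>0$. The theorem applies because $n\ge K^4$ is large. At most one choice of loser gives $T_j=S_j$, and there are at least two choices. We may take $\delta'=\delta\eta/2$. ∎

## C Materials for Section 5

### C.1 Proof of Theorem 2

**Upper bound.** We may assume $Bm^2\le\varepsilon_0\sqrt n$ and take $K=m$. Changing $B$ ballots changes each score in each set by at most $B$. If no level has a critical loser, no elimination can change. Lemma 5 gives
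$$\Pr(\mathrm{MoV}(B))\le\sum_{k\le m}\frac{CBk}{\sqrt n}+(3\sqrt m+1)\frac{CBm\sqrt{\log m}}{\sqrt n}\le\frac{CBm^2}{\sqrt n}.$$

**Lower bound for suitable parameters.** Put $x=BK^2/\sqrt n$. We first prove that there are absolute constants $\varepsilon\in(0,\varepsilon_0]$ and $K_1$ such that
$$\Pr(\mathrm{CM}(B))\ge cx\qquad\text{whenever }K_1\le K\le m\text{ and }x\le\varepsilon.\tag{7}$$

Let $k$ be one of the levels supplied by Theorem 1. Write $a$ for its loser, $b$ for its runner-up, $w$ for the true winner, and $w'$ for the forked winner. Let $E_k$ be the event that:

1. level $k$ is close, $w\ne w'$, and the profile is balanced;
2. in both counts, the two lowest scores differ by more than $2B$ at every level $2\le i<k$;
3. some $e\in T_k\setminus\{a,b,w,w'\}$ has a level-$k$ score more than $B$ above that of $b$.

By Lemma 5, the true count violates condition 2 with probability at most $Cx$. At a close level both $a$ and $b$ are critical. A second application of Lemma 5 therefore shows that level $k$ is close and condition 2 fails with probability at most $(CB/u_k)(\sqrt x+\nu(k))$.

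If level $k$ is close and condition 3 fails, then three of the first seven members of $T_k$ in priority order have scores within $2B$ of one another. Condition on level $k+1$, with its scores within 1% of their mean. For three fixed alternatives, each value of the pair of score differences has probability $O(u_k^{-2})$, by the usual bound on binomial point probabilities. So, apart from unbalanced profiles, this failure has probability $O(B^2/u_k^2)$.

Since $B/u_k\le1/K$, we obtain
$$\Pr(E_k)\ge\frac B{u_K}\left(c-C\sqrt x-\nu(K)-\frac CK\right)\ge\frac{cB}{2u_K}$$
for small $\varepsilon$ and large $K_1$. The events $E_k$ are disjoint, because on $E_k$ the smallest close level is $k$. Their union has probability at least $cx$.

It remains to show that $E_k\subseteq\mathrm{CM}(B)$. Consider the voters whose favorite in $T_{k+1}$ is its loser, whose favorite in $T_k$ is $e$, and who prefer $w'$ to $w$. This pattern has density $1/(2k(k+1))$, so a balanced profile has at least $B$ such voters. Let $B$ of them exchange $e$ and $a$ in their ballots.

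Nothing changes at levels above $k$. At level $k$, alternative $a$ gains $B$ votes and passes $b$, while $e$ loses $B$ votes and stays above $b$. Thus $b$ is deleted. By condition 2, all later eliminations follow the forked count. The winner is $w'$, whom all $B$ voters prefer to $w$. This proves (7).

**Lower bound for all parameters.** For the finitely many values $3\le m<K_1$, we use Corollary 1 of Xia [19]. It states that for fixed $m\ge3$, all sufficiently large $n$ and all $B\ge1$, STV with lexicographic tie-breaking satisfies $\Pr(\mathrm{CM}(B))=\Theta(\min\{B/\sqrt n,1\})$. Every priority order is lexicographic after renaming the alternatives.

For $m\ge K_1$, put
$$K=\min\left\{m,\left\lfloor(\varepsilon\sqrt n)^{1/2}\right\rfloor\right\},\qquad B'=\min\left\{B,\left\lfloor\varepsilon\sqrt n/K^2\right\rfloor\right\}.$$
When $n_0$ is large, we have $K\ge K_1$ and $B'\ge1$. Moreover,
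$$\min\left\{\frac{Bm^2}{\sqrt n},\frac\varepsilon4\right\}\le\frac{B'K^2}{\sqrt n}\le\varepsilon.$$
Since $\mathrm{CM}(B')\subseteq\mathrm{CM}(B)$, applying (7) with $B'$ completes the proof. ∎

### C.2 Proof of Corollary 1

If $m<K_1$, enumerate the histograms of the removed and the inserted ballots. There are polynomially many in $n$.

Otherwise, try the manipulation in C.1 with $B'$ voters for every level $k$ and every alternative $e$, and verify each attempt by a recount. This requires $O(m^2)$ counts. It succeeds on the union of the events $E_k$, which has probability at least $c\min\{Bm^2/\sqrt n,1\}$. Dividing by the upper bound of Theorem 2 proves the claim. ∎

### C.3 Proof of Theorem 3

Normalize $s_1=1$ and $s_m=0$. We may assume $n\ge Cm\log m$, since otherwise the bound is trivial. On $\mathrm{MoV}(B)$, the winner leads by at most $2B$ points.

Fix an alternative $a$. Reveal each voter's ranking of the other alternatives. Also reveal the position of $a$, unless it is first or last. Let $N$ be the number of voters who rank $a$ first or last. Then $N\ge n/m$, except with probability $e^{-n/(4m)}$.

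Order these $N$ voters uniformly at random, and let the first $Y\sim\mathrm{Bin}(N,1/2)$ of them rank $a$ first. This reproduces the conditional distribution. Given the order, increasing $Y$ by one raises the total of $a$ by one and raises no other total. If $a$ wins by at most $2B$ points, then $Y$ is among the first $2B+1$ values at which $a$ wins.

For $N\ge n/m$ and every $y$,
$$\Pr(Y=y)\le\frac C{\sqrt N}\left(\sqrt{\log m}\,\Pr(Y\ge y)+\frac1m\right).$$
This is immediate for $y\le N/2$. For $y\ge N/2+C\sqrt{N\log m}$, the last term suffices. In between, the $\Omega(\sqrt{N/\log m})$ binomial probabilities starting at $y$ are each at least $c\Pr(Y=y)$.

Summing over these values of $y$ and averaging gives
$$\Pr(a\text{ wins by at most }2B)\le CB\sqrt{\frac mn}\left(\sqrt{\log m}\,\Pr(a\text{ wins})+\frac1m\right)+e^{-n/(4m)}.$$
Summing over $a$ proves the theorem, since $me^{-n/(4m)}\le C\sqrt{m/n}$ in the assumed range. ∎
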